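\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title[The equation $aX^4-bY^2=1$]
{The equation $aX^4-bY^2=1$ for $a=2u^2$, $3u^2$, $6u^2$:
a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For positive integers $a$ and $b$, consider the equation
\[
 aX^4-bY^2=1.
\]
We show that if $a$ is $2$, $3$ or $6$ times a square, then for every $b$
it has at most one positive solution, apart from Ljunggren's equation
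$2X^4-Y^2=1$ and one explicit family containing Bumby's equation
$3X^4-2Y^2=1$.  This gives the conjectured solution of
$(t+1)X^4-tY^2=1$ for the three infinite families of values of $t$
recently singled out and left open by Walsh.  We also prove the conjecture
on Jacobi symbols that he proposed as a step towards one of them.

A second solution produces a square term of prime index $p$ in a Lehmer
sequence.  Hilbert reciprocity turns this into a congruence modulo $4$ for
the counting function in Gauss's lemma.  The congruence depends only on $p$
and the squarefree part of $a$, and we show that it leaves no prime $p>7$.
\end{abstract}

\maketitle

\section{Introduction}

For $a,b\in\Z_{>0}$ we study the solutions in positive integers of
\begin{equation}\label{eq:main}
 aX^4-bY^2=1.
\end{equation}
The central case, to which the others can be reduced, is
\begin{equation}\label{eq:t}
 (t+1)X^4-tY^2=1.
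\end{equation}
It always has the solution $(1,1)$.

Ljunggren proved in 1942 that for $t=1$ the only other solution is
$(13,239)$ \cite{Ljunggren}, and Bumby proved that for $t=2$ the only other
solution is $(3,11)$ \cite{Bumby}.  Bennett, Togb\'e and Walsh extended
Bumby's theorem to $t=k^2+k$, where the second solution is
$(2k+1,4k^2+4k+3)$ \cite{BTW}.  It is conjectured that no further value of
$t$ admits a second solution \cite[Section~1]{Walsh}.  This is known when
$t$ is a square, by work of Chen and Voutier \cite{CV}, and when $t+1$ is a
square, by work of Bennett and Walsh \cite{BW}.  For arbitrary $a$ and $b$,
Akhtari showed that \eqref{eq:main} has at most two solutions
\cite[Theorem~1.1]{Akhtari}.

Recently Lin and Luo gave an elementary proof of Ljunggren's theorem, and
Walsh adapted it to Bumby's equation; see \cite[Sections~1--2]{Walsh}.
Their method needs a computer sieve, run separately for each $t$, followed
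by the evaluation of a family of Jacobi symbols.  Walsh's experiments
indicated that the second step succeeds only for
\[
 t=du^2-1,\qquad d\in\{2,3,4,6\}.
\]
He left this step unproved for every $t>2$, and stated it as a conjecture
for $d=3$ and $u$ odd \cite[Conjecture~3.1]{Walsh}.  The equations with
$d=4$ are covered by \cite{BW}.  We solve those with $d=2,3,6$ for all $u$
at once, in the following more general form.

\begin{theorem}\label{thm:main}
Let $a,b$ be positive integers, and suppose that the squarefree part of $a$
is $2$, $3$ or $6$.  Then \eqref{eq:main} has at most one solution in
positive integers, except in the following two cases.
\begin{enumerate}
\item[(i)] $(a,b)=(2,1)$.  The solutions are $(1,1)$ and $(13,239)$.
\item[(ii)] There are positive integers $x,y,k$ with
\[
 ax^4=k^2+k+1,\qquad by^2=k^2+k.
\]
The solutions are $(x,y)$ and $\bigl((2k+1)x,\,(4k^2+4k+3)y\bigr)$.
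\end{enumerate}
\end{theorem}

In particular, among all the equations \eqref{eq:main} with
$a\in\{2,3,6\}$, only those of Ljunggren and Bumby have two solutions
(Corollary~\ref{cor:236}).  The conjecture on \eqref{eq:t} for general $t$
remains open.

The main step is Proposition~\ref{prop:criterion}, which replaces both the
sieve and the Jacobi symbols by one congruence that does not involve $u$.
We refute that congruence by comparing the index with the index of a known
square, at the first power of $3$ or $2$ where the two differ.  This device
goes back to Cohn \cite{Cohn}, and its $3$-adic form is used by Lin--Luo and
by Walsh.  Hilbert reciprocity has also been applied to squares in Lucas
sequences by Lu \cite[Section~4]{Lu}, for a fixed quadratic field.  The proof
of Theorem~\ref{thm:main} needs no Diophantine approximation and no machine
computation.

Section~\ref{sec:literature} collects the external results that we use.
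Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:criterion}--\ref{sec:proof}.  Walsh's conjecture on Jacobi
symbols is not needed there, and we prove it separately in
Section~\ref{sec:walsh}.

\section{Results used from the literature}\label{sec:literature}

We give each result in the form in which it will be applied.

\subsection{Results of Lehmer and Walker}

For an integer $m\ge2$ and an odd integer $n$, define integers $V_n=V_n(m)$
and $W_n=W_n(m)$ by
\[
 \bigl(\sqrt m+\sqrt{m-1}\bigr)^n=V_n\sqrt m+W_n\sqrt{m-1}.
\]
Both sequences satisfy $Z_{n+2}=(4m-2)Z_n-Z_{n-2}$, and
\[
 V_{-n}=V_n,\qquad V_1=W_1=1,\qquad V_3=4m-3,\qquad W_3=4m-1.
\]

\begin{theorem}[Lehmer]\label{thm:lehmer}
Let $j,k,n$ be odd, with $j,k>0$, and put $m'=mV_j(m)^2$.  Then
\begin{gather}
 V_{jk}(m)=V_j(m)V_k(m'),\qquad W_{jk}(m)=W_j(m)W_k(m'),\label{eq:comp}\\
 V_n\equiv1,\qquad W_n\equiv n\pmod{4(m-1)},\label{eq:modt}\\
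 V_n\equiv(-1)^{(n-1)/2}n,\qquad W_n\equiv(-1)^{(n-1)/2}\pmod{4m},
 \label{eq:modm}\\
 V_{n+2k}\equiv-V_n\pmod{V_k},\qquad \gcd(V_j,V_k)=V_{\gcd(j,k)}.
 \label{eq:shift}
\end{gather}
For an odd prime $p$,
\begin{equation}\label{eq:product}
 V_p(m)=\prod_{0<j<p/2}\Bigl(4m-4\sin^2\frac{2\pi j}{p}\Bigr).
\end{equation}
\end{theorem}

\noindent
These are standard properties of Lehmer sequences \cite{Lehmer}.  They can
be read off from the definition, the recurrence, and the polynomial identity
$V_n(\cos^2\phi)=\cos n\phi/\cos\phi$.

\begin{theorem}[Walker]\label{thm:walker}
Let $a,b$ be positive integers, with $a$ not a square.  Suppose that
$ax^2-by^2=1$ has a solution in positive integers, and let $(x_0,y_0)$ be
the least one.  Then the positive solutions are
\[
 \bigl(x_0V_n(ax_0^2),\ y_0W_n(ax_0^2)\bigr),\qquad n=1,3,5,\ldots.
\]
\end{theorem}

\noindent
See \cite{Walker}, and \cite[Section~2]{Akhtari} for this formulation.

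\subsection{A specialized form of Hilbert reciprocity}

\begin{theorem}[Hilbert]\label{thm:hilbert}
Let $M$ be a number field, $p$ an odd prime, $\xi\in M^\times$, and $\gamma$
a unit of $M$.  Suppose that
\begin{enumerate}
\item[(a)] $\xi$ has even valuation at every prime not dividing $2p$;
\item[(b)] at every prime above $2$, the element $\xi$ is a unit congruent
to a square modulo $4$;
\item[(c)] $\gamma\equiv1$ modulo every prime above $p$.
\end{enumerate}
Then the number of real embeddings of $M$ at which $\xi$ and $\gamma$ are
both negative is even.
\end{theorem}

\noindent
This is the product formula $\prod_v(\xi,\gamma)_v=1$ in a case where all
finite factors are trivial \cite[Sections~63 and~71]{OMeara}.  Indeed,
$\gamma$ is a local square above $p$, and $M(\sqrt\xi)/M$ is unramified at
all other finite primes.

\subsection{A result of Bennett and Walsh}

\begin{theorem}[Bennett--Walsh]\label{thm:bw}
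If $a>1$ is a square, then \eqref{eq:main} has at most one solution in
positive integers.
\end{theorem}

\noindent
This is the main result of \cite{BW}.  We use it only in
Corollaries~\ref{cor:t} and~\ref{cor:236}.

\section{A congruence attached to a square term}\label{sec:criterion}

Let $n$ be a positive odd integer, and let $h=r/s$ with $r,s$ prime to $n$.
Put
\begin{equation}\label{eq:G}
 G_n(h)=\#\Bigl\{\,0<j<\frac n2:\
 \sin\frac{2\pi rj}{n}\,\sin\frac{2\pi sj}{n}<0\Bigr\},
 \qquad
 R_n(h)=G_n(8h)-G_n(h).
\end{equation}
The product of sines is even in $j$, and multiplication by a unit permutes
the nonzero classes modulo $n$ up to sign.  Hence $G_n(h)$ depends only on
the class of $h$ in $(\Z/n\Z)^\times$.  For an integer $h$ it is the number
that occurs in Gauss's lemma: it counts the $j$ with $0<j<n/2$ for which the
least positive residue of $hj$ exceeds $n/2$.

In this section $p\ge5$ is a prime, and
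\[
 \zeta=e^{2\pi\ii/p},\qquad
 F=\Q(\zeta+\zeta^{-1}),\qquad
 \theta_j=2\sin\frac{2\pi j}{p}.
\]
The indices of $\theta$ are taken in $(\Z/p\Z)^\times$.

\begin{lemma}\label{lem:ideal}
If $V_p(m)$ is a square, then $p\nmid m$, and each $4m-\theta_j^2$ generates
the square of an ideal of $F$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the prime of $F$ above $p$, so that
$(p)=\mathfrak p^{(p-1)/2}$.  It is generated by each $\theta_j^2$, and by
each difference $\theta_j^2-\theta_k^2=\theta_{j+k}\theta_{j-k}$ with
$j\not\equiv\pm k$.  If $p\mid m$, then $\mathfrak p^2\mid m$, so every
factor in \eqref{eq:product} has valuation $1$ at $\mathfrak p$.  Then $p$
divides $V_p(m)$ exactly once, which is impossible.  Thus $p\nmid m$.  The
factors in \eqref{eq:product} are therefore pairwise coprime, and their
product is a square.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $m=du^2$, where $d\equiv2,3\pmod4$ is squarefree and $u\ge1$, and
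suppose that $V_p(m)$ is a square.  Then the sum
\[
 \sum_{e\mid d}\mu(e)G_p(eh)\quad\text{if $d$ is odd},
 \qquad
 \sum_{e\mid d/2}\mu(e)R_p(eh)\quad\text{if $d$ is even},
\]
is constant modulo $4$ as $h$ runs through $(\Z/p\Z)^\times$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ideal} we have $p\nmid d$, so $\sqrt{-d}\notin\Q(\zeta)$.
Let $M$ be the maximal real subfield of $\Q(\zeta,\sqrt{-d})$.  Its
embeddings are all real.  They are the restrictions of the automorphisms
$\sigma_j$, $j\in(\Z/p\Z)^\times$, which fix $\sqrt{-d}$ and send $\zeta$ to
$\zeta^j$.  We shall apply Theorem~\ref{thm:hilbert} in $M$.

We first construct $\xi$.  Put
\[
 x=\frac{\sqrt d}{\theta_1}=\frac{\sqrt{-d}}{\zeta-\zeta^{-1}}\in M,
 \qquad
 \xi_0=1+2ux.
\]
The element $x$ is integral outside $p$, so $\xi_0$ is a unit above $2$.
The elements $1+2ux$ and $1-2ux$ have sum $2$ and product
$-(4m-\theta_1^2)/\theta_1^2$.  By Lemma~\ref{lem:ideal}, $\xi_0$ therefore
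has even valuation at every prime not dividing $2p$.  Moreover
$\sigma_j\xi_0=1+2\sqrt m/\theta_j$ has the sign of $\theta_j$, because
$|\theta_j|<2\sqrt m$.  We now multiply $\xi_0$ by an element that is a unit
outside $p$, in order to obtain condition~(b).  The congruences in the
following three cases are at the primes above $2$.

If $u$ is even, take $\xi=\xi_0\equiv1\pmod4$.

If $u$ is odd and $d\equiv3\pmod4$, take $\xi=(\zeta+\zeta^{-1})\xi_0$.
Since $\sqrt{-d}\equiv1\pmod2$, we have
$(\zeta+\zeta^{-1})x\equiv1\pmod2$, and so
\[
 \xi\equiv\zeta+\zeta^{-1}+2
 =\bigl(\zeta^{(p+1)/2}+\zeta^{-(p+1)/2}\bigr)^2\pmod4.
\]
Here $\sigma_j\xi$ has the sign of $\theta_{2j}$.

If $u$ is odd and $d\equiv2\pmod4$, take $\xi=(1-2/\theta_1^2)\xi_0$.  Then
\[
 \xi\equiv1+2x+\frac{d}{\theta_1^2}=(1+x)^2\pmod4.
\]
Since $2-\theta_j^2=\theta_{4j}/\theta_{2j}$, the multiplier is a unit
outside $p$, and $\sigma_j\xi$ has the sign of
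$-\theta_j\theta_{2j}\theta_{4j}$.

Thus $\xi$ satisfies (a) and (b).  Let $\mathcal K$ be $\{1\}$, $\{2\}$ or
$\{1,2,4\}$ in the three cases.  For a nonzero real number $y$, write
$[y]=1$ if $y<0$ and $[y]=0$ otherwise.  Then, for all
$j,l\in(\Z/p\Z)^\times$,
\begin{equation}\label{eq:xisign}
 [\sigma_{lj}\xi]+[\sigma_j\xi]\equiv
 \sum_{k\in\mathcal K}\bigl([\theta_{klj}]-[\theta_{kj}]\bigr)\pmod2.
\end{equation}
The parity of the right side is unchanged when $j$ is replaced by $-j$.

We next construct $\gamma$.  The discriminant of $\Q(\sqrt{-d})$ is $-D$,
where $D=e_0d$, with $e_0=1$ for odd $d$ and $e_0=4$ for even $d$.  Let
$\chi$ be the character of this field, and put
\[
 \omega=e^{2\pi\ii/D},\qquad
 \mathcal C=\{0<c<D:\chi(c)=1\}.
\]
For $h\in(\Z/p\Z)^\times$ define
\[
 \delta_h=\prod_{c\in\mathcal C}\bigl(\omega^c\zeta^h-\zeta^{-h}\bigr),
 \qquad
 s_h=\prod_{c\in\mathcal C}
 2\sin\Bigl(\frac{2\pi h}{p}+\frac{\pi c}{D}\Bigr).
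\]
The polynomial $\prod_{c\in\mathcal C}(\omega^cX-Y)$ has coefficients in
$\Q(\sqrt{-d})$.  Hence $\delta_h\in\Q(\zeta,\sqrt{-d})$ and
$\sigma_j\delta_h=\delta_{hj}$.  Each $\delta_h$ is a unit, because the order
$Dp$ of $\omega^c\zeta^{2h}$ is not a prime power.  Also
$\delta_h\equiv\delta_1\pmod{1-\zeta}$, and
$\delta_h/s_h=\prod_{c\in\mathcal C}\ii e^{\pi\ii c/D}$ does not depend on
$h$.  Consequently
\[
 \gamma=\frac{\delta_h}{\delta_1}=\frac{s_h}{s_1}
\]
is a unit of $M$ that satisfies (c), and $\sigma_j\gamma=s_{hj}/s_j$.

Since $\chi$ is odd, $\mathcal C$ contains exactly one of $c$ and $D-c$ for
each $c$ prime to $D$.  With $\Phi_D$ the cyclotomic polynomial, this gives
\[
 s_js_{-j}
 =\prod_{c\in\mathcal C}\bigl(\zeta^{2j}+\zeta^{-2j}-\omega^c-\omega^{-c}\bigr)
 =\zeta^{-j\varphi(D)}\Phi_D(\zeta^{2j})
 =\prod_{e\mid D}\theta_{ej}^{\,\mu(D/e)}.
\]
The squarefree divisors of $D$ are the divisors of $d$.  Therefore
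\begin{equation}\label{eq:ssign}
 [s_j]+[s_{-j}]\equiv\sum_{e\mid d}\mu(e)[\theta_{e_0ej}]\pmod2.
\end{equation}

Theorem~\ref{thm:hilbert} now gives, with $l=h^{-1}$,
\[
 0\equiv\sum_{j=1}^{p-1}[\sigma_j\xi]\bigl([s_{hj}]+[s_j]\bigr)
 =\sum_{j=1}^{p-1}\bigl([\sigma_{lj}\xi]+[\sigma_j\xi]\bigr)[s_j]\pmod2.
\]
We group $j$ with $-j$ and use \eqref{eq:xisign} and \eqref{eq:ssign}.  For
every $l$, the result is
\begin{equation}\label{eq:bilinear}
 \sum_{0<j<p/2}
 \Bigl(\sum_{k\in\mathcal K}\bigl([\theta_{klj}]-[\theta_{kj}]\bigr)\Bigr)
 \Bigl(\sum_{e\mid d}\mu(e)[\theta_{e_0ej}]\Bigr)\equiv0\pmod2.
\end{equation}
Multiply \eqref{eq:bilinear} by $-2$ and expand it by the identity
\[
 -2[y][z]=[yz]-[y]-[z].
\]
The terms $[y]$ and $[z]$ cancel, because the coefficients in each of the two
factors add up to zero.  By \eqref{eq:G}, the sum of
$[\theta_{rj}\theta_{sj}]$ over $0<j<p/2$ is $G_p(r/s)$.  Writing
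$f(h)=\sum_{e\mid d}\mu(e)G_p(eh)$, we obtain
\[
 \sum_{k\in\mathcal K}f\Bigl(\frac{e_0}{kl}\Bigr)\equiv
 \sum_{k\in\mathcal K}f\Bigl(\frac{e_0}{k}\Bigr)\pmod4
 \qquad\text{for all }l.
\]
If $d$ is odd, then $\mathcal K$ has one element, so $f$ is constant
modulo $4$.  If $d$ is even, then $\mathcal K$ is $\{1\}$ or $\{1,2,4\}$.  In
both cases
\[
 f(h)+f(2h)+f(4h)=-\sum_{e\mid d/2}\mu(e)R_p(eh)
\]
is constant modulo $4$.
\end{proof}

\section{The index \texorpdfstring{$7$}{7}}

The function $R_7$ vanishes identically, so for $p=7$ and even $d$
Proposition~\ref{prop:criterion} says nothing.  We treat this index directly.

\begin{proposition}\label{prop:seven}
If $m\ge2$ and $V_7(m)$ is a square, then $m=2$.
\end{proposition}

\noindent
This was obtained by machine in \cite[Section~2]{Akhtari}.  Here is a short
proof.

\begin{proof}
Let $\eta=2\cos(2\pi/7)$, so that $\eta^3=-\eta^2+2\eta+1$.  The ring of
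integers $\Z[\eta]$ has class number one, since its Minkowski bound is
$14/9$.  The units generated by $-1$ and the conjugates of $\eta$ have all
eight signatures, so every totally positive unit is a square.  The number
$4m-2+\eta=4m-4\sin^2(6\pi/7)$ is totally positive.  By
Lemma~\ref{lem:ideal}, there are therefore integers $A,B,C$ with
\[
 4m-2+\eta=(A+B\eta+C\eta^2)^2.
\]
Comparing coefficients gives
\begin{align*}
 A^2+2BC-C^2&=4m-2,\\
 2AB+4BC-C^2&=1,\\
 B^2+2AC-2BC+3C^2&=0.
\end{align*}
The second equation shows that $\gcd(2B,C)=1$, and the third that
$C\mid B^2$.  Hence $C=\pm1$, and we may take $C=1$.  The second equation
becomes $B(A+2)=1$.  Thus $(A,B)$ is $(-1,1)$ or $(-3,-1)$, which gives $m=1$
or $m=2$.
\end{proof}

\section{Exclusion of the primes \texorpdfstring{$p\neq3,7$}{p other than 3, 7}}

It is convenient to allow negative moduli.  For odd $n>0$ we put
$G_{-n}=-G_n$ and $R_{-n}=-R_n$.  Note that $G_{\pm1}=0$, and that
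\eqref{eq:G} gives
\begin{equation}\label{eq:reflect}
 G_n(1)=0,\qquad G_n(-h)=\frac{n-1}{2}-G_n(h)\qquad(n>0).
\end{equation}

\begin{lemma}\label{lem:period}
Let $r,s$ be coprime positive integers, and let $n\equiv n'\pmod{2rs}$ be
integers prime to $2rs$.  Then
\begin{align}
 G_n(r)&=G_{n'}(r)+\frac{n-n'}{2r}\Bigl\lfloor\frac r2\Bigr\rfloor
 &&\text{if }s=1,\label{eq:perint}\\
 G_n(r/s)&=G_{n'}(r/s)+\frac{n-n'}{4}
 &&\text{if $rs$ is even}.\label{eq:pereven}
\end{align}
\end{lemma}

\begin{proof}
Put $N=2rs$.  The function $\sin(2\pi ry)\sin(2\pi sy)$ has constant sign on
each interval $(i/N,(i+1)/N)$, $0\le i<rs$.  Let $I$ be the set of $i$ for
which this sign is negative; then $0\notin I$.  None of the numbers $ni/N$
with $1\le i\le rs$ is an integer.  For $n>0$ we therefore have
\[
 G_n(r/s)=\sum_{i\in I}
 \Bigl(\Bigl\lfloor\frac{n(i+1)}{N}\Bigr\rfloor
 -\Bigl\lfloor\frac{ni}{N}\Bigr\rfloor\Bigr).
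\]
For the same reason the right side is odd in $n$, so the formula also holds
for $n<0$.  It increases by $|I|$ when $n$ increases by $N$.  If $s=1$, then
$I$ consists of the odd $i<r$, so $|I|=\lfloor r/2\rfloor$.  If $rs$ is
even, the substitution $y\mapsto\frac12-y$ reverses the sign of the function,
so $|I|=rs/2$.
\end{proof}

The next two lemmas deal with the residue classes of $1$ and $7$ modulo $24$.

\begin{lemma}\label{lem:one}
Let $n\equiv1\pmod{24}$, $n\neq1$, and let $q$ be the largest power of $3$
that divides $n-1$.  Then
\[
 R_n(h)\equiv0\pmod4\quad\text{for all positive }h\mid q,
 \qquad
 R_n(3q)\equiv2\pmod4.
\]
\end{lemma}

\begin{proof}
Let $h$ be a positive odd integer.  By Lemma~\ref{lem:period}, the residue of
$G_n(h)$ modulo $4$ depends only on $n$ modulo $8h$, and that of $G_n(8h)$
only on $n$ modulo $16h$.

If $h\mid q$, then $n\equiv1$ or $8h+1\pmod{16h}$.  Hence
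$G_n(h)\equiv0\pmod4$, and $G_n(8h)$ is congruent to $0$ or to
$G_{8h+1}(-1)=4h$.  This proves the first assertion.

Now write $n=1+8qw$ with $3\nmid w$.  Modulo $24q$, the number $n$ is
congruent to $8q+1$ or $-(8q-1)$.  Modulo $48q$, it is congruent to one of
these, or to $16q+1$ or $-(16q-1)$.  We have
\[
 3q\equiv\mp\tfrac38,\quad 24q\equiv\mp3\pmod{8q\pm1},
 \qquad
 24q\equiv\mp\tfrac32\pmod{16q\pm1}.
\]
Using \eqref{eq:reflect} for the upper signs, we find that, modulo $4$ and
for suitable choices of sign,
\[
 G_n(3q)\equiv-G_{8q\pm1}(\tfrac38),
 \qquad
 G_n(24q)\equiv-G_{8q\pm1}(3)\ \text{ or }\ {-G_{16q\pm1}}(\tfrac32).
\]
Since $3\mid q$, Lemma~\ref{lem:period} with $n'=\pm1$ gives
\[
 G_{8q\pm1}(3)=\frac{4q}{3},\qquad G_{16q\pm1}(\tfrac32)=4q.
\]
Thus $G_n(24q)\equiv0\pmod4$.  Finally $8q\equiv24\pmod{48}$, and a direct
count gives
\[
 G_{23}(\tfrac38)=G_{23}(9)=6,\qquad G_{25}(\tfrac38)=G_{25}(16)=6.
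\]
By \eqref{eq:pereven}, $G_{8q\pm1}(\frac38)=6+(8q-24)/4=2q$.  Thus
$G_n(3q)\equiv2\pmod4$.
\end{proof}

\begin{lemma}\label{lem:seven}
Let $n\equiv7\pmod{24}$, with $n\neq7$ and $5\nmid n$.  Then $R_n$ is not
constant modulo $4$.
\end{lemma}

\begin{proof}
By \eqref{eq:pereven} we have $R_n(\frac12)=R_7(\frac12)=0$.  It is therefore
enough to find $h$ with $R_n(h)=\pm2$.

Modulo $120$, the number $n$ is congruent to $7$, $31$, $-41$ or $-17$.  For
the last three classes we use the following counts, where each argument is
replaced by its least positive residue modulo $n'$.
\[
\begin{array}{cccll}
\toprule
 n' & h & 8h & G_{n'}(h) & G_{n'}(8h)\\
\midrule
 31 & 5/6  & 20/3 & G_{31}(6)=9   & G_{31}(17)=7\\
 41 & 15/2 & 60   & G_{41}(28)=11 & G_{41}(19)=9\\
 17 & 5/2  & 20   & G_{17}(11)=5  & G_{17}(3)=3\\
\bottomrule
\end{array}
\]
For each of these $h$, \eqref{eq:pereven} shows that $R_n(h)$ depends only on
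$n$ modulo $120$.  Hence $R_n(h)=\mp2$ whenever $n\equiv\pm n'\pmod{120}$.

It remains to treat $n\equiv7\pmod{120}$.  Let $2^k$ be the largest power of
$2$ that divides $n-7$; then $k\ge3$.  The numbers $1,3,5$ represent all
classes of $(\Z/7\Z)^\times/\{\pm1\}$.  We may therefore choose
\[
 q\in\{2^k,\ 3\cdot2^k,\ 5\cdot2^k\}
 \qquad\text{with}\qquad
 q\equiv\pm4\pmod{28}.
\]
Since $(n-7)/q$ is an odd integer, $n\equiv7+\varepsilon q\pmod{4q}$ with
$\varepsilon=\pm1$.  Take $h=q/4$, an even integer.  By \eqref{eq:pereven},
\[
 G_n(h)=G_7(h)+\frac{n-7}{4},
 \qquad
 G_n(8h)=G_{7+\varepsilon q}(2q)+\frac{n-7-\varepsilon q}{4}.
\]
Now $2q\equiv\mp14\pmod{q\pm7}$.  Together with \eqref{eq:reflect}, this
gives
\[
 R_n(h)=
 \begin{cases}
  h+3-G_{q+7}(14)-G_7(h)&\text{if }\varepsilon=1,\\
  h-G_{q-7}(14)-G_7(h)&\text{if }\varepsilon=-1.
 \end{cases}
\]
We evaluate the terms by \eqref{eq:pereven}, starting from
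$G_{\pm3}(14)=\pm1$ and $G_{\pm11}(14)=\pm2$.  Note also that
$h\equiv\pm1\pmod7$ when $q\equiv\pm4\pmod{28}$.
\[
\begin{array}{ccccc}
\toprule
 q\bmod28 & G_7(h) & G_{q+7}(14) & G_{q-7}(14) & R_n(h)\\
\midrule
 4  & 0 & h+1 & h-2 & 2\\
 -4 & 3 & h+2 & h-1 & -2\\
\bottomrule
\end{array}
\]
The last column holds for both values of $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:prime}
Let $m$ have squarefree part $d\in\{2,3,6\}$, and let $p\ge5$ be a prime.  If
$V_p(m)$ is a square, then $p=7$.
\end{proposition}

\begin{proof}
By \eqref{eq:modm}, one of $\pm p$ is a square modulo $4d$.  Since
$4d\mid24$, it follows that $p\equiv\pm1\pmod{4d}$.  Choose $n=\pm p$ with
$n\equiv1\pmod3$.  The conclusion of Proposition~\ref{prop:criterion} holds
with $n$ in place of $p$.

Suppose first that $d=2$.  Then $n\equiv1$ or $7\pmod{24}$, $p\neq5$, and
$R_n$ is constant modulo $4$.  Lemma~\ref{lem:one} excludes the first class,
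and Lemma~\ref{lem:seven} gives $n=7$.

Suppose next that $d=6$.  Then $n\equiv1\pmod{24}$, and $R_n(3h)-R_n(h)$ is
constant modulo $4$.  By Lemma~\ref{lem:one}, however, this difference is
congruent to $0$ for $h=1$ and to $2$ for $h=q$.  This is a contradiction.

Suppose finally that $d=3$.  Then $n\equiv1\pmod{12}$, and $G_n(3h)-G_n(h)$
is constant modulo $4$.  Lemma~\ref{lem:period} gives
\[
 G_n(6)-G_n(2)=0,\qquad G_n(3)-G_n(1)=\frac{n-1}{6},
\]
so $n\equiv1\pmod{24}$.  Comparing the arguments $h$ and $8h$ shows that
$R_n(3h)\equiv R_n(h)\pmod4$ for all $h$.  This again contradicts
Lemma~\ref{lem:one}.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

We pass from prime indices to all indices by a Jacobi-symbol argument of the
kind used by Rotkiewicz \cite{Rotkiewicz}.

\begin{proposition}\label{prop:all}
Let $m$ have squarefree part $2$, $3$ or $6$, and let $n>1$ be odd.  If
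$V_n(m)$ is a square, then $n=3$ or $(m,n)=(2,7)$.
\end{proposition}

\begin{proof}
For every value of the parameter, and for coprime positive odd $j,k$, we have
\begin{equation}\label{eq:jacobi}
 \jac{V_j}{V_k}=1.
\end{equation}
Indeed, all terms are congruent to $1$ modulo $4$, so the symbol is symmetric
in $j$ and $k$.  By \eqref{eq:shift}, it is unchanged when $j$ is replaced by
$|j-2k|$.  These two operations reduce $(j,k)$ to $(1,1)$.

Let $p$ be a prime factor of $n$, and put $n=jp$ and $m'=mV_j(m)^2$.  By
\eqref{eq:comp},
\[
 V_n(m)=V_j(m)V_p(m').
\]
By \eqref{eq:modm}, the greatest common divisor of the two factors is $1$ or
$p$.  Suppose that it is $p$.  Then $p\mid m'$ and $V_p(m')$ is $p$ times a
square, so $p\equiv1\pmod4$.  Let $k$ be a positive odd quadratic nonresidue
modulo $p$.  From \eqref{eq:jacobi} and \eqref{eq:modm} we get
\[
 1=\jac{V_p(m')}{V_k(m')}=\jac{p}{V_k(m')}=\jac{V_k(m')}{p}
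 =\jac{\pm k}{p}=-1,
\]
which is absurd.  Hence $V_j(m)$ and $V_p(m')$ are both squares.

The integers $m$ and $m'$ have the same squarefree part.  If $p\ge5$, then
Propositions~\ref{prop:prime} and~\ref{prop:seven} give $p=7$ and $m'=2$.
This forces $j=1$ and $(m,n)=(2,7)$.

We may now assume that $n$ is a power of $3$.  If $9\mid n$, repeated use of
the factorization above shows that $V_9(m)$ is a square.  One more use shows
that $V_3(m)=y^2$ for some odd $y\ge3$, and that
\[
 V_3(my^4)=y^6+3y^4-3
\]
is a square.  This is impossible, since
\[
 (2y^3+3y-1)^2<4(y^6+3y^4-3)<(2y^3+3y)^2
\]
for $y\ge3$.  Hence $n=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x,y)$ be the least positive solution of \eqref{eq:main}, and suppose
that $(X,Y)$ is another.  In the notation of Theorem~\ref{thm:walker}, with
$m_0=ax_0^2$, there are positive odd integers $j<n$ such that
\[
 x^2=x_0V_j(m_0),\qquad X^2=x_0V_n(m_0).
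\]
Put $g=\gcd(j,n)$ and $m=m_0V_g(m_0)^2$.  By \eqref{eq:comp},
\[
 x^2=x_0V_g(m_0)V_{j/g}(m),\qquad X^2=x_0V_g(m_0)V_{n/g}(m).
\]
The integers $V_{j/g}(m)$ and $V_{n/g}(m)$ are coprime and their product is a
square, so both are squares.  The squarefree part of $m$ is that of $a$, and
$V_3(2)=5$ is not a square.  Proposition~\ref{prop:all} therefore gives
$j/g=1$, so that $m=ax^4$, and leaves two possibilities.

If $n/g=7$ and $m=2$, then $a=2$, $x=1$ and $by^2=1$.  Thus $b=1$ and
$X^2=V_7(2)=169$, which is case~(i).

If $n/g=3$, then $4m-3=(2k+1)^2$ for some $k\ge1$.  Thus $ax^4=k^2+k+1$,
$by^2=k^2+k$ and $X=(2k+1)x$, which is case~(ii).

These possibilities exclude each other, and in each of them $X$ is determined
by $x$.  Hence there is no third solution.  Conversely, substitution shows
that the pairs listed in (i) and (ii) are solutions.
\end{proof}

\begin{corollary}\label{cor:t}
Let $t\ge2$, and suppose that the squarefree part of $t+1$ divides $6$.  If
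$t$ is not of the form $k^2+k$, then $(1,1)$ is the only positive solution of
\eqref{eq:t}.
\end{corollary}

\begin{proof}
If $t+1$ is a square, use Theorem~\ref{thm:bw}.  Otherwise use
Theorem~\ref{thm:main}, noting that $(1,1)$ is the least solution.
\end{proof}

\begin{corollary}\label{cor:236}
Let $a\in\{2,3,6\}$ and $b\ge1$.  Then \eqref{eq:main} has more than one
positive solution if and only if $(a,b)\in\{(2,1),(3,2)\}$.
\end{corollary}

\begin{proof}
In case~(ii) of Theorem~\ref{thm:main} the number $ax^4$ is odd, so $a=3$ and
$12x^4=(2k+1)^2+3$.  Writing $2k+1=3z$ gives $4x^4-3z^2=1$.  By
Theorem~\ref{thm:bw}, $x=z=1$.  Hence $k=1$ and $b=2$.
\end{proof}

\section{Walsh's Jacobi symbols}\label{sec:walsh}

To each $n\equiv1\pmod{840}$ with $n\neq1$, Walsh attaches a positive integer
$k\equiv9\pmod{12}$ such that $n\equiv1+16k\pmod{24k}$
\cite[Section~2.2]{Walsh}.  The following theorem thus contains
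\cite[Conjecture~3.1]{Walsh}, where our $u,k,V,W$ are written $i,b,P,Q$.

\begin{theorem}\label{thm:walsh}
Let $u$ be a positive odd integer, $m=3u^2$ and $t=m-1$.  Let
$k\equiv9\pmod{12}$ be positive, let $n\equiv1+4k\pmod{12k}$, and put
$A=2uV_k+1$.  Then
\[
 \jac{V_n}{A}=(-1)^{(u-1)/2}\jac{2tW_k+1}{A}=-1.
\]
\end{theorem}

\begin{proof}
Put $\alpha=\sqrt m+\sqrt t$.  Since $t$ is even, \eqref{eq:modt} gives
$V_j\equiv1$ and $W_j\equiv j\pmod8$ for all odd $j$.  In particular
$A\equiv2u+1\pmod8$, and $A\equiv3\pmod4$.  We have
$4mV_k^2\equiv3\pmod A$.  By $mV_k^2-tW_k^2=1$ and \eqref{eq:comp},
\begin{equation}\label{eq:modA}
 4tW_k^2\equiv-1,\qquad V_{3k}\equiv0,\qquad W_{3k}\equiv2W_k\pmod A.
\end{equation}

We begin with the second symbol.  Since $(3k+1)/2$ is even, we may write
$\alpha^{(3k+1)/2}=T+U\sqrt{mt}$ with $T,U\in\Z$.  Comparing two expressions
for the rational part of $\alpha^{3k+1}$ gives
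\[
 2T^2-1=mV_{3k}+tW_{3k}\equiv2tW_k\pmod A.
\]
The number $2tW_k+1$ is prime to $A$.  Indeed,
$(2tW_k)^2-1\equiv-3u^2\pmod A$, while $A\equiv1\pmod{3u}$ because
$3\mid V_3\mid V_k$.  Hence
\[
 \jac{2tW_k+1}{A}=\jac{2}{A}=\jac{2}{2u+1}=-(-1)^{(u-1)/2}.
\]

We turn to the first symbol.  For odd $j$, expanding
$(\alpha^j)^2\alpha^{-1}$ gives
\begin{equation}\label{eq:double}
 \begin{gathered}
 V_{2j-1}=2mV_j^2-1-2tV_jW_j=2tW_j^2+1-2tV_jW_j,\\
 V_{2j-1}+W_{2j-1}=2V_jW_j.
 \end{gathered}
\end{equation}
Put $c=(k+1)/2$, so that $c\equiv5\pmod6$, and let
$\varepsilon=(-1)^{(c-1)/2}$.  By \eqref{eq:shift}, \eqref{eq:modA} and
\eqref{eq:double},
\begin{equation}\label{eq:factor}
 V_n\equiv-V_{2k-1}\equiv2tW_k(V_k+W_k)=4tW_kV_cW_c\pmod A.
\end{equation}
Also, by \eqref{eq:double}, $V_k\equiv-1\pmod{V_c}$ and
$V_k\equiv1\pmod{W_c}$.  Modulo $2u\pm1$ the recurrence becomes
$Z_{j+2}\equiv Z_j-Z_{j-2}$, whence $V_c\equiv-\varepsilon$ and
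$W_c\equiv\varepsilon$.  Using \eqref{eq:modA} and quadratic reciprocity, we
find
\begin{gather*}
 \jac tA=\jac{-1}{A}=-1,\qquad
 \jac{V_c}{A}=\jac{1-2u}{V_c}=\jac{V_c}{2u-1}=1,\\
 \jac{W_c}{A}=\jac{W_c}{2u+1}=\varepsilon.
\end{gather*}
The last line uses $A\equiv2u+1\pmod{4W_c}$.

Finally, put $v=uV_k$.  Modulo $W_k$ we have $3v^2\equiv1$, and hence
$2vA\equiv(v+1)^2$.  Since $W_k\equiv k\pmod8$ and $k\equiv1\pmod4$,
\[
 \jac{W_k}{A}=\jac{A}{W_k}=\jac{2v}{W_k}
 =\jac2k\jac{W_k}{u}\jac{W_k}{V_k}.
\]
The first factor is $\varepsilon$, and the second is $1$ by \eqref{eq:modm}.
The third is
\[
 \jac{2V_cW_c}{V_k}=\jac{V_k}{V_c}\jac{V_k}{W_c}=1.
\]
By \eqref{eq:factor}, the symbol of $V_n$ modulo $A$ is
$-\varepsilon^2=-1$.
\end{proof}

\section*{Declaration of AI use}

The arguments and the text of this paper were produced by Claude, an AI
system made by Anthropic.  No computer calculation was used.  Every numerical
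value of $G_n$ quoted above can be checked by listing at most twenty residues.

\end{document}
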